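\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\on}{\operatorname}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathfrak a}
\newcommand{\B}{\mathfrak b}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\YY}{\mathbf Y}
\newcommand{\rr}{\mathbf r}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\on{ev}}
\newcommand{\id}{\on{id}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}

\begin{document}

\title{Vertex operators and the qKZB connection in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the qKZB difference equations on an algebraic curve of any
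genus equipped with a meromorphic differential, for every simple Lie algebra
and every noncritical level, with a formal deformation parameter. They act
on the vertex operators of a quasi-Hopf current algebra. For integrable
modules we show that these operators form a vector bundle of Verlinde rank,
and we obtain all solutions from those of the classical KZB equations.
\end{abstract}

\maketitle

\section{Introduction}

The conformal blocks of an affine Lie algebra carry a flat connection, the
KZB connection, on curves of any genus \cite{Be,TUY,F96}. Its difference
analogue is known in low genus. In genus $0$ it is the qKZ system of Smirnov
and Frenkel--Reshetikhin \cite{Sm,FR}, and in genus $1$ it is Felder's qKZB
system \cite{F94,FTV}. The paper \cite{EF} derived the rational qKZ equations
from coinvariants of Yangian doubles, with higher genus as its motivation.
That derivation was extended in \cite{EK4} to the rational, trigonometric and
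elliptic $R$-matrices of $\mathfrak{sl}_N$. In all these constructions the
spectral parameter lies in a one-dimensional algebraic group.

To an arbitrary curve with a meromorphic differential, Drinfeld attached a
Manin pair \cite{D90}. It was quantized by currents in \cite{ER99} for
$\mathfrak{sl}_2$, and in \cite{E00} for all semisimple Lie algebras. Enriquez,
Pakuliak and Rubtsov \cite{EPR} constructed level $1$ representations in the
$\mathfrak{sl}_2$ case. They proposed three further goals: a bundle of level
$1$ vertex operators, a connection on it, and a discrete qKZB connection. To
our knowledge these have not been constructed in genus greater than one. The
Yangians of \cite{AN}, which are also motivated by moduli of bundles, concern
cotangent Lie algebras.

This paper constructs all three objects, for every simple Lie algebra $\g$ and
every level $k$ with $\kappa=k+h^\vee\neq0$. We work with a quasi-Hopf algebra
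$H$ quantizing Drinfeld's Manin pair. Each finite-dimensional Yangian module
$V$ gives a family of $H$-modules $V(z)$ over the affine curve, and each smooth
module $L$ of level $k$ gives an $H$-module $L_\hbar$. The vertex operators are
the intertwiners
$$
\Psi:L_\hbar\to V_1(z_1)\otimes\cdots\otimes V_n(z_n).
$$
We construct $R$-matrices and $L$-operators for these modules, and combine them
into a compatible system of difference equations with step $\kappa\hbar$
(Theorem \ref{thm:qkzb}). The logarithm of this system is a flat connection
deforming the KZB connection. For integrable modules, and also under a
nonresonance condition, we then construct an isomorphism from classical
conformal blocks to vertex operators which takes one connection to the other
(Theorem \ref{thm:comp}). This gives the Verlinde formula for the rank, all
solutions, and their monodromy.

The method is to express each piece of data as a morphism of Lie
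quasi-bialgebras, up to a twist, and to apply the functorial quantization of
Enriquez and Halbout \cite{EH}. The main observation is that a classical
conformal block is itself such a morphism. Three ideas come from earlier work.
Twists depending on a configuration of points are modelled on the factored
quantization of \cite{EK3}. The passage from Hopf bimodules to braidings is
that of \cite{Sch}; modules over the double of a Lie quasi-bialgebra are
treated by another method in \cite{SS}. The use of the double dual to produce a
difference operator goes back to \cite{FR,KS}.

As in \cite{EPR}, $\hbar$ is formal. Our algebra $H$ is defined by universal
formulas, and we do not compare it with the presentations of \cite{ER99,E00}.

Section 2 collects the facts we need about Green kernels, quantization functors
and Yangians. Sections 3 and 4 construct the $R$-matrices and the
$L$-operators. Section 5 is devoted to the qKZB equations, and Section 6 to
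their comparison with the KZB equations. We finish with examples and open
problems.

\section{Green kernels and quasi-Hopf algebras}

\subsection{Notations and conventions}
Fix a smooth connected projective complex curve $\Sigma$ of genus $g$, a
meromorphic differential $\omega\neq0$, and a finite nonempty set
$S\subset\Sigma$ containing its zeros and poles. Put $X=\Sigma\setminus S$ and
$R=\CC[X]$. Let $\cK$ be the sum of the local fields at the points of $S$, and
set
$$
\langle f,f'\rangle=\sum_{s\in S}\on{res}_s(ff'\omega),\qquad \pa f=df/\omega .
$$
For a formal increment $a$, we write $f(z+a)$ for $(e^{a\pa}f)(z)$. We denote by
$B$ the ring of regular functions on the space of configurations
$(z_1,\dots,z_n)$ of distinct points of $X$, and by $\pa_i$ the derivation $\pa$
in the variable $z_i$.

The invariant form on the simple Lie algebra $\g$ is normalized so that long
roots have square length $2$. We choose an orthonormal basis $(x_a)$, put
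$\Omega=\sum x_a\otimes x_a$, and write $x[f]$ for $x\otimes f$. We fix
$k\in\CC$ with $\kappa=k+h^\vee\ne0$, where $h^\vee$ is the dual Coxeter number.

Modules over $\CC[[\hbar]]$ are topologically free, and tensor products are
completed. We omit associativity constraints from the notation. Thus every
formula for modules over a quasi-Hopf algebra is understood with the
associators inserted.

\subsection{Green kernels and Manin pairs}
Let $\Lambda\subset\cK$ be a Lagrangian complement to $R$, commensurable with the
sum of the local rings. Let $(r^m)$, $(\lambda_m)$ be dual bases of $R$ and
$\Lambda$, with $\lambda_m\to0$. The Green kernel
$G(z,w)=\sum r^m(z)\lambda_m(w)$ is the expansion, for $w$ near $S$, of a regular
function on $X^2$ minus the diagonal, and (see \cite{ER99,EPR})
\begin{equation}\label{green}
G(w,z)=-G(z,w),\qquad G(z+t,z+s)-\frac1{t-s}\in R[[t,s]].
\end{equation}
The last series is antisymmetric, so it vanishes at $t=s=0$.

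Let $\mathfrak d=(\g\otimes\cK)\oplus\CC K\oplus\CC D$, with $K$ central and
$$
[x[f],y[f']]=[x,y][ff']+(x,y)\langle\pa f,f'\rangle K,\qquad
[D,x[f]]=x[\pa f].
$$
It has an invariant form with
$\langle x[f],y[f']\rangle=(x,y)\langle f,f'\rangle$ and $\langle K,D\rangle=1$.
Put $\A=\g\otimes R$ and $\wt\A=\A\oplus\CC D$. Then $\wt\A$ is a Lagrangian
subalgebra, and the complement $(\g\otimes\Lambda)\oplus\CC K$ gives the
canonical element
$$
\rr=\sum e^\alpha\otimes e_\alpha
=\sum x_a[r^m]\otimes x_a[\lambda_m]+D\otimes K .
$$
Write $\on{CYB}(\rr)=[\rr^{12},\rr^{13}]+[\rr^{12},\rr^{23}]+[\rr^{13},\rr^{23}]$.
The formulas
\begin{equation}\label{cob}
\delta(u)=[u\otimes1+1\otimes u,\rr],\qquad \varphi=-\on{CYB}(\rr)
\end{equation}
make $\wt\A$ a Lie quasi-bialgebra \cite{D90,E00}. The terms containing $K$
cancel, so $\rr$ may be replaced in (\ref{cob}) by the function $\Omega G$. We
have $\delta(\wt\A)\subset\wedge^2\A$ and $\varphi\in\wedge^3\A$.

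A {\it smooth module of level $k$} is a module $L$ over
$(\g\otimes\cK)\oplus\CC K$ on which $K=k$ and each vector is killed by an open
subspace of $\g\otimes\cK$. We make it a $\mathfrak d$-module by the Sugawara
formula
\begin{equation}\label{sug}
D=-\kappa^{-1}\sum x_a[r^m]\,x_a[\lambda_m].
\end{equation}
(This normal ordering differs from the usual one by a scalar.)

\subsection{Quantization functors}
Let $(\q,\mu,\delta,\varphi)$ be a Lie quasi-bialgebra in a $\mathbb Q$-linear
symmetric monoidal category with split idempotents. Its twist $\q_j$ by
$j\in\wedge^2\q$ has the same bracket, and
$$
\delta_j(u)=\delta(u)+[u\otimes1+1\otimes u,j],\qquad
\varphi_j=\varphi+\tfrac12\on{Alt}(\delta\otimes\id)j-\on{CYB}(j).
$$
A formula is called {\it universal} if its coefficient of $\hbar^m$, on given
symmetric powers of $\q$, is a finite linear combination of compositions of
permutations and $\mu,\delta,\varphi,j$, of degree $m$. Here
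$\mu,\delta,\varphi,j$ have degrees $0,1,2,1$.

\begin{thm}[{\cite[Theorem 1.1 and the last section]{EH}}]\label{thm:EH}
\leavevmode

{\rm(a)} There are universal formulas for a quasi-bialgebra $(Q(\q),\Delta,\Phi)$
on $S(\q)[[\hbar]]$, whose reduction mod $\hbar$ is $U(\q)$, and such that
$\Delta-\Delta^{21}=\hbar\delta$ mod $\hbar^2$ on $\q$.

{\rm(b)} There are universal formulas for a counital element
$F\in Q(\q)^{\otimes2}$ and an algebra isomorphism $\iota:Q(\q_j)\to Q(\q)$, both
trivial mod $\hbar$, such that $\iota$ identifies $Q(\q_j)$ with the twist of
$Q(\q)$ by $F$.
\end{thm}

The twist has coproduct $F\Delta F^{-1}$. Thus $\iota^*$ is a monoidal functor,
with structure maps $F:\iota^*(M\otimes M')\to\iota^*M\otimes\iota^*M'$. After
composing with the inverse of the equivalence obtained for $j=0$, we may assume
that $F=1$ and $\iota=\id$ when $j=0$.

Universal formulas commute with morphisms and with extension of scalars. They
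also commute with derivations preserving the data, including derivations which
act on the ground ring. Since $\Phi$ and $F$ have no inputs,
\begin{equation}\label{first}
\Phi=1+O(\hbar^2),\qquad \Phi=1\ \text{ if }\varphi=0,\qquad
F=1-\tfrac{\hbar}2j+O(\hbar^2).
\end{equation}
Indeed, the first order term of $F$ must be a multiple of $j$, and (a) fixes the
coefficient. We set
$$
H=Q(\A)\ \subset\ \wt H=Q(\wt\A).
$$

\subsection{Yangians}
Equip $\g[t]$ with the cobracket $[u\otimes1+1\otimes u,\Omega/(t-s)]$. Then
$Y_\hbar=Q(\g[t])$ is graded by $\deg t=\deg\hbar=1$. By the uniqueness of graded
quantizations \cite{D85,GWX}, it is the Yangian. Its specialization $Y$ at
$\hbar=1$ is generated by $x$ and $J(x)$, $x\in\g$, with
$$
\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].
$$
Let $\tau_a$ be the Hopf automorphism fixing $x$ and taking $J(x)$ to $J(x)+ax$,
and put $V(a)=\tau_a^*V$. The antipode takes $J(x)$ to $-J(x)+h^\vee x/2$, so its
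square is $\tau_{-h^\vee}$. Let ${}^*V$ be the dual of a finite-dimensional
module $V$, defined by the inverse antipode. There are $Y$-linear maps
$V\otimes{}^*V\to\CC$ and $\CC\to{}^*V\otimes V$, and
\begin{equation}\label{dd}
{}^{**}V=V(h^\vee).
\end{equation}

Put $\B=\bigoplus_{i=1}^n\g[t_i]$ and $\wt\B=\B\rtimes\CC D$, where $D$ acts by
$\sum\pa/\pa t_i$, $\delta(D)=0$ and $\deg D=-1$. Let $d_i$ be the derivation of
$Q(\wt\B)$ induced by $\pa/\pa t_i$, with $d_iD=0$. On $Q(\B)$, the automorphism
$e^{a\hbar d_i}$ specializes to $\tau_a$ in the $i$th factor. On both $\wt\A$ and
$\wt\B$, let $\chi$ be the coefficient of $D$. It induces a morphism $p$ from
the quantized algebra to $Q(\CC D)=\CC[D][[\hbar]]$.

\begin{lemma}\label{lem:Y}
We have $Q(\B)=Y_\hbar^{\otimes n}$ and $Q(\wt\B)=\bigoplus_mD^mQ(\B)$, where $D$
is primitive and $[D,y]=\sum d_iy$. The subalgebra $Q(\B)$ consists of the $y$
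with $(p\otimes\id)\Delta y=1\otimes y$.
\end{lemma}

{\em Proof.} The iterated coproduct, followed by the projections to the
summands, is an algebra morphism $Q(\B)\to Y_\hbar^{\otimes n}$. It is bijective
mod $\hbar$ and takes the Hopf subalgebra $Q(\g[t_i])$ to the $i$th factor. So it
is a Hopf isomorphism. Both $\B$ and $\CC D$ are sub-bialgebras of $\wt\B$, and
the direct sum decomposition holds because it holds mod $\hbar$. It implies the
last statement, and hence that $\on{ad}D$ preserves $Q(\B)$. Finally,
$\on{ad}D-\sum d_i$ is $\hbar$ times a derivation of degree $-2$. So it kills the
generators of $Q(\B)$, which have degree at most $1$. \hfill\qed\medskip

\section{Evaluation modules and $R$-matrices}

\subsection{The evaluation morphism}
We use the category of complete linearly topologized $B$-modules. For a graded
space, the subscript $B$ means that we tensor with $B$ and complete with respect
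to degree. Homogeneous maps extend to these completions. Put $\YY=Q(\B_B)$ and
$\wt\YY=Q(\wt\B_B)$. Define $j=(j_{il})\in\wedge^2\B_B$ by
$$
j_{il}(t,s)=\Omega\Big(G(z_i+t,z_l+s)-\frac{\delta_{il}}{t-s}\Big).
$$
This makes sense by (\ref{green}). Let $e:\wt\A\to\wt\B_B$ be Taylor expansion:
$$
e(x[f])=\big(x\otimes f(z_i+t_i)\big)_{i=1}^n,\qquad e(D)=D.
$$

The structure of $\wt\B_B$ is given by (\ref{cob}) with $\rr$ replaced by
$\delta_{il}\Omega/(t-s)$. Twisting adds $j$ to this kernel, and the sum is the
expansion of $\Omega G$. Therefore $e$ is a morphism of Lie quasi-bialgebras
$\wt\A\to(\wt\B_B)_j$. Theorem \ref{thm:EH} gives
$$
\ev=\iota\circ Q(e):\wt H\to\wt\YY,\qquad
(\ev\otimes\ev)\Delta=F(\Delta\circ\ev)F^{-1}.
$$
By functoriality, $\ev(H)\subset\YY$, $F\in\YY^{\otimes2}$ and $p\circ\ev=p$.
Applying the counit to some factors of $\YY$ gives the $\ev$ and $F$ of the
remaining points. The derivation $\pa_i-\pa/\pa t_i$ preserves the structure of
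$\wt\B_B$, and kills $j$ and the image of $e$. Hence
\begin{equation}\label{shift}
\pa_i\circ\ev=d_i\circ\ev,\qquad \pa_iF=(d_i\otimes1+1\otimes d_i)F.
\end{equation}

\subsection{Evaluation modules}
Let $\cN$ be the category of finite-dimensional $Y^{\otimes n}$-modules. For
$N\in\cN$, let $N(a\epsilon_i)$ be its shift by $\tau_a$ in the $i$th factor, and
$N(a)$ its shift in all factors. An element of $Y_\hbar^{\otimes n}$ of degree
$m$ acts on $N[[\hbar]]$ as $\hbar^m$ times its specialization. So $\YY$ acts on
$$
E(N)=(N\otimes B)[[\hbar]],
$$
and $H$ acts through $\ev$. The maps $F$ make $E$ a monoidal functor from $\cN$
to $H\otimes B$-modules. By (\ref{shift}), the substitution
$z_i\mapsto z_i+a\hbar$ takes the action on $E(N)$ to the action on
$E(N(a\epsilon_i))$, compatibly with $F$.

For $n=1$ we write $V(z)$ for $E(V)$. Modulo $\hbar$, $x[f]$ acts on it by
$f(z)x$. If $V$ is placed in the $i$th factor of $Y^{\otimes n}$, then
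$E(V)=V(z_i)$. Thus $F$ gives
\begin{equation}\label{order}
E(V_1\boxtimes\cdots\boxtimes V_n)\simeq V_1(z_1)\otimes\cdots\otimes V_n(z_n),
\end{equation}
and a similar isomorphism for every other ordering. The right side is defined
on all of $X^n$, while the isomorphism is defined off the diagonals. Comparing
the two orderings for $n=2$, we obtain an $H$-linear isomorphism
$$
\check R_{VV'}(z,w)=\on{flip}\circ R_{VV'}(z,w):
V(z)\otimes V'(w)\to V'(w)\otimes V(z).
$$

\begin{prop}\label{prop:R}
The operators $\check R$ satisfy the braid relation and
$\check R_{V'V}(w,z)\check R_{VV'}(z,w)=1$, and
$R_{VV'}(z,w)=1+\hbar G(z,w)\Omega+O(\hbar^2)$. If $V,V'$ are irreducible, then
$$
R_{VV'}(z,z+s)=a\,F_2\,R^Y_{VV'}(-s/\hbar)\,F_1^{-1},
$$
where $R^Y$ is Drinfeld's Yangian $R$-matrix \cite{D85}, $a$ is a scalar series,
and $F_1,F_2\in1+\hbar\End(V\otimes V')\otimes R[[s,\hbar]]$.
\end{prop}

{\em Proof.} The flips of modules placed in different factors are morphisms in
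$\cN$, and they satisfy the relations of the symmetric group. The $\check R$ are
their images under the monoidal functor $E$. The expansion follows from
(\ref{first}).

Take $n=1$. By (\ref{shift}), $V'(z+s)$ is the pull-back by $\ev$ of
$V'[[\hbar]]$ twisted by $e^{sd_1}$. The one-point element $F$ therefore
identifies $V(z)\otimes V'(z+s)$, and the opposite product, with pull-backs of
Yangian tensor products. This defines $F_1$ and $F_2$, and shows that
$\on{flip}\circ F_2R^YF_1^{-1}$ is $H$-linear.

It remains to see that $H$-linear endomorphisms of $E(V\boxtimes V')$ are scalar,
also after extension of scalars. By the Chinese remainder theorem,
$e(\A\otimes B)$ is dense in $\B_B$. By induction on powers of $\hbar$,
$\ev(H\otimes B)$ is then dense in $\YY$ for the filtration by degree. So such an
endomorphism commutes with $Y\otimes Y$, and Schur's lemma applies.
\hfill\qed\medskip

\section{Level $k$ modules and $L$-operators}

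Let $(\q,\wt\q)$ be $(\A,\wt\A)$ or $(\B,\wt\B)$. Consider the symmetric monoidal
category of vector spaces graded by weights $0$ and $1$, where the tensor product
discards weight $2$. Let $L$ be a $\wt\q$-module with a linear map
$\delta^r:L\to L\otimes\wt\q$. Place $L$ in weight $1$ and put
$\delta=\delta^r-(\delta^r)^{21}$ on $L$. We call $L$ a {\it dimodule of level
$k$} if $\wt\q\ltimes L$ is a Lie quasi-bialgebra in this category and
$(\id\otimes\chi)\delta^r=k$.

A smooth module of level $k$ is such a dimodule over $\wt\A$, with
$$
\delta^r(v)=\sum e_\alpha v\otimes e^\alpha .
$$
Indeed, the cocycle condition on $[u,v]$ reads
$[u\otimes1+1\otimes u,\rr^{21}]=-\delta(u)$, with the first leg applied to $v$.
This is the invariance of $\rr+\rr^{21}$. The co-Jacobi identity on $v$ reads
$\varphi=-\on{CYB}(\rr)$, with the third leg applied to $v$.

\begin{thm}\label{thm:L}
Let $L$ be a dimodule of level $k$. There is a $Q(\wt\q)$-module $L_\hbar$
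deforming $L$, with isomorphisms $c_M:M\otimes L_\hbar\to L_\hbar\otimes M$,
natural in the $Q(\wt\q)$-module $M$, such that
\begin{itemize}
\item[(i)] $c_{M\otimes M'}=(c_M\otimes1)(1\otimes c_{M'})$;
\item[(ii)] $c_M(m\otimes v)=v\otimes m+\hbar\,\delta^r(v)m+O(\hbar^2)$;
\item[(iii)] $c_M(m\otimes v)=v\otimes e^{\hbar kD}m$ if the action on $M$
factors through $p$.
\end{itemize}
\end{thm}

{\em Proof.} Put $\p=\wt\q\ltimes L$ and let $P$ be the weight $1$ part of
$Q(\p)$. It is a $Q(\wt\q)$-bimodule. It is topologically free as a right module,
since it reduces to $L\otimes U(\wt\q)$. Put $P(M)=P\otimes_{Q(\wt\q)}M$ and
$L_\hbar=P(\mathbf1)$, where $\mathbf1$ is the trivial module. The components of
$\Delta|_P$ in $Q(\wt\q)\otimes P$ and $P\otimes Q(\wt\q)$ give module maps
$$
\alpha_{M,M'}:P(M\otimes M')\to M\otimes P(M'),\qquad
\beta_{M,M'}:P(M\otimes M')\to P(M)\otimes M'.
$$
Modulo $\hbar$ they are a flip and the identity, so they are isomorphisms. Set
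$c_M=\beta_{\mathbf1,M}\,\alpha_{M,\mathbf1}^{-1}$. The associator has weight $0$,
and the three components of quasi-coassociativity on $P$ give
\begin{gather*}
\alpha_{M\otimes M',\mathbf1}=(1\otimes\alpha_{M',\mathbf1})\alpha_{M,M'},\qquad
\beta_{\mathbf1,M\otimes M'}=(\beta_{\mathbf1,M}\otimes1)\beta_{M,M'},\\
(1\otimes\beta_{\mathbf1,M'})\alpha_{M,M'}
=(\alpha_{M,\mathbf1}\otimes1)\beta_{M,M'}.
\end{gather*}
These imply (i). Property (ii) is the identity $\Delta-\Delta^{21}=\hbar\delta$
mod $\hbar^2$ on $L$.

Let us prove (iii). Extend $\chi$ by zero on $L$, so that $p$ extends to $Q(\p)$.
Let $\xi(b)$ be the coefficient of $D$ in $p(b)$, and put
$$
\ell=(\xi\otimes\id)\Delta,\qquad \ell'=(\id\otimes\xi)\Delta,\qquad
\Theta=\ell'-\ell.
$$
We have $\Phi\in Q(\q)^{\otimes3}$, and $p$ is the counit on $Q(\q)$. So applying
$p$ to any leg of $\Phi$ gives $1$. It follows that
$(p\otimes\id)\Delta=\exp(D\otimes\ell)$, that
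$(\id\otimes p)\Delta=\exp(\ell'\otimes D)$, and that $\Theta$ is a derivation and
a coderivation. Thus (iii) will follow from the equality $\Theta=\hbar k$ on $P$.

We embed $\p$ in a Lie quasi-bialgebra where $L$ consists of commutators. Use two
weights, each truncated as above, and let $\p'$ have the components
$$
\wt\q\oplus\CC D',\quad L,\quad \CC\eta,\quad [\eta,L]\simeq L
\qquad\text{in weights }(0,0),\ (1,0),\ (0,1),\ (1,1).
$$
Here $D'$ is central, $\delta(D')=0$, $\eta$ commutes with $\wt\q$, and
$\delta(\eta)=k(\eta\otimes D'-D'\otimes\eta)$. The cobracket of
$v\in[\eta,L]$ is that of $L$ plus $k(v\otimes D'-D'\otimes v)$, as the cocycle
condition requires. The formulas $u\mapsto u+\chi(u)D'$ and $v\mapsto[\eta,v]$
define an injective morphism $\p\to\p'$, with weight $1$ sent to weight $(1,1)$.
The coefficient of $D'$ restricts to $\chi$. Define $\Theta'$ on $Q(\p')$ using
this coefficient. It suffices to show that $\Theta'=\hbar kw_2$, where $w_2$ is
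the second weight.

The difference $\Theta'-\hbar kw_2$ is a derivation and a coderivation, divisible
by $\hbar^2$. Suppose it has a nonzero leading term $\hbar^m\theta$. Then
$\theta$ comes from a weight-preserving derivation of $\p'$. It vanishes on the
subobject $\wt\q\ltimes L$, where both $\Theta'$ and $w_2$ vanish. We have
$\theta(\eta)\in\CC\eta$, and $\theta(D')\in\CC D'$ because $\wt\q$ has zero
center. Now pass to the abelian quotient $\CC D'\oplus\CC\eta$. There
$\Theta'(D')=0$. The coefficient of $\hbar^m$ in $\Theta'(\eta)$ is a multiple of
$\eta D'^{\,m-1}$, since each cobracket creates one $D'$ and $\xi$ removes one.
As $m\geq2$, we get $\theta(D')=\theta(\eta)=0$. So $\theta$ kills the generators
of $\p'$, a contradiction. \hfill\qed\medskip

The element $D$ does not act on evaluation modules. The $L$-operators therefore
shift the evaluation point.

\begin{cor}\label{cor:L}
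Let $L$ be smooth of level $k$. There are $H\otimes B$-linear isomorphisms
$$
c_N:E(N)\otimes L_\hbar\to L_\hbar\otimes E(N(-k)),\qquad N\in\cN,
$$
which are natural in $N$, satisfy {\rm(i)}, and are compatible with the
substitutions $z_i\mapsto z_i+a\hbar$. For $N=V$ in the $i$th factor,
\begin{equation}\label{cfirst}
c_V=\on{flip}\circ\Big(1+\hbar\sum_ax_a\otimes x_a[G(z_i,\cdot)]
+O(\hbar^2)\Big).
\end{equation}
\end{cor}

{\em Proof.} Write $c_{\wt H}(1\otimes v)=\sum v_\alpha\otimes h_\alpha$. Apply (i)
and (iii) to $\CC[D][[\hbar]]\otimes\wt H$. We get
$$
\sum v_\alpha\otimes(p\otimes\id)\Delta(h_\alpha)
=\sum v_\alpha\otimes e^{\hbar kD}\otimes h_\alpha.
$$
Since $(p\otimes\id)F=1$, the same holds for $\ev(h_\alpha)$. By Lemma
\ref{lem:Y}, $\sum v_\alpha\otimes\ev(h_\alpha)$ lies in
$L_\hbar\otimes e^{\hbar kD}\YY$.

Now consider the $\wt\YY$-module $\bigoplus_mD^mE(N)$ induced from $E(N)$. Its
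operator $c$ maps $E(N)\otimes L_\hbar$ to $L_\hbar\otimes e^{\hbar kD}E(N)$, and
$e^{\hbar kD}E(N)\simeq E(N(-k))$ as a $\YY$-module. This defines $c_N$. It
satisfies (i) because $D$ is primitive and $F\in\YY^{\otimes2}$. The remaining
statements follow from (\ref{shift}) and (ii). \hfill\qed\medskip

For a dimodule over $\wt\B$, the same argument applies with $\ev=\id$ and $F=1$.

\section{The qKZB discrete connection}

Fix a smooth module $L$ of level $k$. For $N\in\cN$, the {\it module of vertex
operators} is the $B[[\hbar]]$-module
$$
\cB(N)=\Hom_H(L_\hbar,E(N)).
$$
It is $\hbar$-adically complete, and $\cB(N)/\hbar\cB(N)$ embeds in the module
$\cB_0(N)=\Hom_\A(L,N\otimes B)$ of classical conformal blocks.

Let $V\in\cN$ and put $V^\flat=({}^*V)(k)$. By (\ref{dd}),
${}^*V^\flat=V(\kappa)$. For any $H\otimes B$-module $M$ and any intertwiner
$\Psi:L_\hbar\to M\otimes E(V)$, let $\Gamma_V\Psi$ be the composition
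\begin{multline}\label{rot}
L_\hbar\to E({}^*V^\flat)\otimes E(V^\flat)\otimes L_\hbar
\xrightarrow{\,c\,}E(V(\kappa))\otimes L_\hbar\otimes E({}^*V)\\
\xrightarrow{\,\Psi\,}E(V(\kappa))\otimes M\otimes E(V)\otimes E({}^*V)
\to E(V(\kappa))\otimes M .
\end{multline}
The first and last arrows are the images under $E$ of the duality maps. So
$\Gamma_V$ moves the last factor to the first place and shifts it by $\kappa$.

\begin{lemma}\label{lem:rot}
$\Gamma_V$ is natural in $M$ and under isomorphisms of $V$, and
$\Gamma_{V\otimes V'}=\Gamma_V\Gamma_{V'}$.
\end{lemma}

{\em Proof.} Naturality is clear. In $\Gamma_V\Gamma_{V'}\Psi$, perform both
coevaluations first and both evaluations last. They combine into the duality
maps of $V\otimes V'$, since ${}^*(V\otimes V')={}^*V'\otimes{}^*V$. Between them
stand $c_{V^\flat}$, then $c_{V'^\flat}$, then $\Psi$. By (i), the first two
compose to $c_{V'^\flat\otimes V^\flat}=c_{(V\otimes V')^\flat}$.
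\hfill\qed\medskip

Now let $N=V_1\boxtimes\cdots\boxtimes V_n$, and let $N_i$ be the product of the
factors other than $V_i$. In $\cN$ we have $N=N_i\otimes V_i$ and
$N(\kappa\epsilon_i)=V_i(\kappa)\otimes N_i$. Define two maps
$\cB(N)\to\cB(N(\kappa\epsilon_i))$ by
$$
A_i\Psi=F^{-1}\,\Gamma_{V_i}(F\Psi),\qquad
(T_i\Psi)(z_1,\dots,z_n)=\Psi(z_1,\dots,z_i+\kappa\hbar,\dots,z_n).
$$
The {\it qKZB equations} are $T_i\Psi=A_i\Psi$, $i=1,\dots,n$. Under
(\ref{order}), changes of ordering are given by the $\check R$. So the equations
read
\begin{multline}\label{qkzb}
\Psi(\dots,z_i+\kappa\hbar,\dots)=
\check R_{i,i-1}(z_i+\kappa\hbar,z_{i-1})\cdots
\check R_{i,1}(z_i+\kappa\hbar,z_1)\\
\circ\ \Gamma_{V_i}\Big(\check R_{i,n}(z_i,z_n)\cdots
\check R_{i,i+1}(z_i,z_{i+1})\,\Psi(z_1,\dots,z_n)\Big).
\end{multline}

\begin{thm}\label{thm:qkzb}
For every smooth module $L$ of level $k\neq-h^\vee$ and all finite-dimensional
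$Y$-modules $V_1,\dots,V_n$, the system {\rm(\ref{qkzb})} is compatible: the
operators $Z_i=A_i^{-1}T_i$ are commuting automorphisms of $\cB(N)$. The
operators
$$
\nabla_i=(\kappa\hbar)^{-1}\log Z_i
$$
define a flat connection on $\cB(N)$. Modulo $\hbar$, it is given by the KZB
operators
\begin{equation}\label{kzb}
\nabla^0_i\Psi=\pa_i\Psi-\frac1\kappa\Big(\sum_{l\neq i}G(z_i,z_l)\Omega^{il}\Psi
-\sum_ax_a^{(i)}\circ\Psi\circ x_a[G(z_i,\cdot)]\Big).
\end{equation}
\end{thm}

{\em Proof.} The map $T_i$ is bijective, and $T_i^{-1}A_i$ is the identity mod
$\hbar$. So $A_i$ is bijective. Every arrow in (\ref{rot}) is compatible with the
substitution $z_l\mapsto z_l+\kappa\hbar$, so $T_lA_i=A_iT_l$, where $A_i$ is
taken for the appropriately shifted module.

Let $i\ne l$. By Lemma \ref{lem:rot}, $A_iA_l$ and $A_lA_i$ are the operators
$\Gamma_{V_i\otimes V_l}$ and $\Gamma_{V_l\otimes V_i}$, transported by $F$. The
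flip $V_i\otimes V_l\to V_l\otimes V_i$ is an isomorphism in $\cN$, so naturality
gives $A_iA_l=A_lA_i$. Hence $Z_iZ_l=A_i^{-1}A_l^{-1}T_iT_l$ is symmetric in
$i,l$.

We have $Z_i^m(b\Psi)=(e^{m\kappa\hbar\pa_i}b)\,Z_i^m\Psi$ for $b\in B$ and
$m\geq0$. At each order in $\hbar$ both sides are polynomial in $m$.
Differentiating at $m=0$ gives the Leibniz rule for $\nabla_i$. The $\nabla_i$
commute because the $Z_i$ do.

It remains to expand $A_i$ to first order. By (\ref{first}), the associators do
not contribute. Neither do the factors $F$ in the duality maps, since
$j_{ii}(0,0)=0$. Each of the two outer factors $F$, $F^{-1}$ contributes
$\frac\hbar2\sum_{l\ne i}G(z_i,z_l)\Omega^{il}\Psi$. By (\ref{cfirst}), $c$
contributes $-\hbar\sum x_a^{(i)}\circ\Psi\circ x_a[G(z_i,\cdot)]$, where the sign
comes from transposing the action on ${}^*V_i$. This proves (\ref{kzb}).
\hfill\qed\medskip

\section{The qKZB connection versus the KZB connection}

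We now show that every classical conformal block deforms to a vertex operator.
Put $\Delta_\lambda=(\lambda,\lambda+2\rho)/2\kappa$. For a positive integer $k$,
let $P_k$ be the set of dominant integral weights of level at most $k$. We assume
one of the following conditions.
\begin{itemize}
\item[(H1)] For each $i$ and all highest weights $\lambda,\mu$ of the $\g$-module
$V_i$, the number $\Delta_\lambda-\Delta_\mu$ is not a nonzero integer.
\item[(H2)] The level $k$ is a positive integer,
$L=\bigotimes_{s\in S}L(\mu_s)$ is a product of integrable highest weight
modules, and the highest weights of all the $V_i$ lie in $P_k$.
\end{itemize}
Condition (H1) allows any smooth $L$. It holds if $k$ is irrational, or if the
$V_i$ are irreducible over $\g$.

\subsection{A local intertwiner}
Let $W_i$ be the level $k$ module over the affine algebra of $\g((t_i))$ induced
from the $\g$-module $V_i^*$. Under (H2), replace it by its integrable quotient.
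Put $W=\bigotimes W_i$, and let $W'$ be its graded dual. It is graded by energy,
in nonnegative degrees. Let $\pi_0:W'\to N$ be the projection to degree $0$. Let
$d_i$ act on $W'$ as the transpose of the Sugawara operator
$$
L_{-1}^{(i)}=\kappa^{-1}\sum_{a,\ m\geq0}x_a[t_i^{-m-1}]x_a[t_i^m].
$$
With $D=\sum d_i$ and
$$
\delta^r(\zeta)=-\sum_{a,\ i,\ m\geq0}x_a[t_i^{-m-1}]\zeta\otimes x_a[t_i^m]
+k\zeta\otimes D,
$$
$W'$ is a dimodule of level $k$ over $\wt\B$. Indeed, for $n=1$ it is a smooth
module at the point $\infty$ of the line $(\mathbb P^1,dt)$, and the general case
is an external product. So Theorem \ref{thm:L} gives a graded module $W'_\hbar$.

\begin{lemma}\label{lem:pi}
There is a unique $Y_\hbar^{\otimes n}$-linear map
$\pi_N:W'_\hbar\to N[[\hbar]]$ of degree $0$ which reduces to $\pi_0$.
\end{lemma}

{\em Proof.} Suppose that a map of degree $0$ intertwines the actions mod
$\hbar^m$, $m\geq1$. Its defect at order $\hbar^m$ is a $1$-cocycle of $\B$ with
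values in $W\otimes N$, of degree $-m$. The ambiguity at this order is a
$0$-cocycle of degree $-m$. Here $t_i\g[t_i]$ acts on $N$ by zero, and vectors of
energy $m$ in $W$ have degree $-m$. By the K\"unneth formula, it suffices to show
that $H^0$ and $H^1$ of $\g[t]$ with coefficients in $W_i\otimes V_i$ vanish in
negative degrees.

Let $W''$ be the module induced from $V_i^*$, with $V_i^*$ placed in energy
$m>0$. By Frobenius reciprocity, the two groups in degree $-m$ classify graded
morphisms $W''\to W_i$ and graded extensions of $W''$ by $W_i$. The Sugawara
operator $L_0$ minus the energy commutes with the affine algebra. Its
eigenvalues are the $\Delta_\lambda$ on $W_i$ and the $\Delta_\mu-m$ on $W''$.
Under (H1) these sets are disjoint, so both groups vanish.

Under (H2) we use the theorem of Garland and Lepowsky \cite{GL}. The group
$H^0(t\g[t],L(\lambda))$ is the part of energy $0$. The group
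$H^1(t\g[t],L(\lambda))$ is an irreducible $\g$-module whose highest weight has
level $2k+2-\on{level}(\lambda)>k$, so it does not occur in $V_i^*$. Tensoring
with $V_i$ and taking $\g$-invariants gives the claim. \hfill\qed\medskip

\subsection{Conformal blocks as morphisms}
Let $R_z$ be the $B$-algebra of functions on $X$ with poles allowed at
$z_1,\dots,z_n$. We recall two classical facts \cite{TUY,Bea}. First, each element
of $\cB_0(N)$ is $\pi_0\circ\psi$ for a unique map
$$
\psi:L\to W'_B=\Hom(W,B)
$$
commuting with $\g\otimes R_z$. This is Frobenius reciprocity under (H1), and
propagation of vacua under (H2). We identify the block with $\psi$. Second, the
KZB connection (\ref{kzb}) is given in these terms by
$\nabla_i^0\psi=(\pa_i-d_i)\psi$.

\begin{lemma}\label{lem:mor}
The pair $(e,\psi)$ is a morphism of Lie quasi-bialgebras
$\wt\A\ltimes L\to(\wt\B_B\ltimes W'_B)_j$.
\end{lemma}

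{\em Proof.} Let $g_{im}\in R_z$ be the coefficient of $s^m$ in $G(\cdot,z_i+s)$.
Its expansion at $S$ is minus the coefficient of $s^m$ in
$\sum_\nu r^\nu(z_i+s)\lambda_\nu$. Since $\psi$ commutes with $x_a[g_{im}]$,
\begin{equation}\label{ward}
\sum_{a,\nu}\psi(x_a[\lambda_\nu]v)\otimes e(x_a[r^\nu])
=-\sum_{a,i,m}x_a[g_{im}]\psi(v)\otimes x_a[t_i^m].
\end{equation}
The expansion of $g_{im}$ at $z_l$ is $\delta_{il}t_i^{-m-1}$ plus the coefficient
of $s^m$ in the scalar factor of $j_{li}$. Write $j=\sum j'\otimes j''$. Then the
right side of (\ref{ward}) is
$$
\delta^r(\psi(v))-k\psi(v)\otimes D-\sum j'\psi(v)\otimes j''.
$$
Adding $k\psi(v)\otimes D$ to both sides shows that $\psi$ takes the cobracket to
the twisted cobracket.

It remains to check that $\psi$ commutes with $D$. In (\ref{ward}), let the second
tensor factor act on the first. By (\ref{sug}), the left side gives
$-\kappa\psi(Dv)$. The right side gives $-\kappa D\psi(v)-\sum j''j'\psi(v)$.
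Finally $\sum j''j'=\frac12\sum[j'',j']=0$, because $j$ is antisymmetric and
$\sum[x_a,x_a]=0$. \hfill\qed\medskip

Apply $Q$ and $\iota$ to this morphism. In weight $0$ we recover $\ev$ and $F$. In
weight $1$ we obtain a map between the bimodules $P$ of Theorem \ref{thm:L}. It
induces an $H$-linear map
$$
\psi_\hbar:L_\hbar\to U,
$$
where $U$ is the $\wt\YY$-module obtained from $W'_\hbar$ by tensoring with $B$
and completing. The map $\psi_\hbar$ depends $B$-linearly on $\psi$ and reduces
to $\psi$ mod $\hbar$. It has two further properties.

The map of bimodules intertwines the coproducts up to conjugation by $F$, and $F$
is counital. So it intertwines the maps $\alpha_{M,\mathbf1}$, and the maps
$\beta_{\mathbf1,M}$, up to a factor $F$. Hence, for every $\wt\YY$-module $M$,
\begin{equation}\label{cc}
(\psi_\hbar\otimes1)\,c^L_M=F_{U,M}\,c^U_M\,F_{M,U}^{-1}\,(1\otimes\psi_\hbar).
\end{equation}
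Next, $\pa_i-d_i$ is a derivation of $\wt\B_B\ltimes W'_B$ which preserves the
cobracket. It kills $j$ and the image of $e$, and it takes $\psi$ to
$\nabla^0_i\psi$. By universality,
\begin{equation}\label{der}
(\pa_i-d_i)\psi_\hbar=(\nabla_i^0\psi)_\hbar .
\end{equation}

\subsection{The comparison}
Being homogeneous, $\pi_N$ extends to a $\YY$-linear map $U\to E(N)$.

\begin{thm}\label{thm:comp}
Assume {\rm(H1)} or {\rm(H2)}. The formula $I(\psi)=\pi_N\circ\psi_\hbar$ defines
an isomorphism of $B[[\hbar]]$-modules $I:\cB_0(N)[[\hbar]]\to\cB(N)$, and
$$
Z_i\circ I=I\circ\exp(\kappa\hbar\nabla_i^0),\qquad
\nabla_i\circ I=I\circ\nabla_i^0 .
$$
\end{thm}

{\em Proof.} The reduction of $I(\psi)$ is the classical block $\pi_0\circ\psi$.
Since $\cB(N)/\hbar\cB(N)$ embeds in $\cB_0(N)$, the map $I$ is bijective mod
$\hbar$. Both modules are complete and torsion-free, so $I$ is bijective.

Define $\Gamma^{\rm loc}_{V_i}$ by (\ref{rot}) in the category of
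$Y_\hbar^{\otimes n}$-modules, with $W'_\hbar$ in place of $L_\hbar$. The functor
$\ev^*$ is monoidal, so (\ref{cc}) gives
$$
A_i(\pi_N\circ\psi_\hbar)=(\Gamma^{\rm loc}_{V_i}\pi_N)\circ\psi_\hbar .
$$
On the other hand, $\pi_N$ does not depend on the points $z_l$, so (\ref{der})
gives
$$
T_i(\pi_N\circ\psi_\hbar)=\pi_N\circ e^{\kappa\hbar d_i}\circ
\big(e^{\kappa\hbar\nabla^0_i}\psi\big)_\hbar .
$$
Both $\Gamma^{\rm loc}_{V_i}\pi_N$ and $\pi_N\circ e^{\kappa\hbar d_i}$ are
$Y_\hbar^{\otimes n}$-linear maps $W'_\hbar\to N(\kappa\epsilon_i)[[\hbar]]$. Both
have degree $0$ and reduce to $\pi_0$. By the uniqueness in Lemma \ref{lem:pi},
they coincide. Therefore $T_iI=A_iI\exp(\kappa\hbar\nabla^0_i)$, which is the
first identity. The second is its logarithm. \hfill\qed\medskip

\begin{cor}\label{cor:V}
Assume {\rm(H2)}. Then $\cB(N)$ is a projective $B[[\hbar]]$-module of rank
$$
\sum_{\nu\in P_k}S_{0\nu}^{\,2-2g}\prod_{s\in S}\on{ch}_{\mu_s}(t_\nu)
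\prod_{i=1}^n\on{ch}_{V_i^*}(t_\nu),\qquad
t_\nu=\exp\Big(\frac{2\pi\sqrt{-1}\,(\nu+\rho)}{\kappa}\Big),
$$
where $(S_{\lambda\nu})$ is the modular $S$-matrix of level $k$. On a simply
connected domain of the configuration space, the solutions of {\rm(\ref{qkzb})}
with holomorphic coefficients are exactly the $I(\psi)$, where $\psi$ is a power
series in $\hbar$ whose coefficients solve the KZB equations. In particular, the
two systems have the same monodromy.
\end{cor}

{\em Proof.} The module $\cB_0(N)$ is projective \cite{TUY}, and its rank is given
by the Verlinde formula \cite{TUY,Fa,Bea}. The equations $Z_i\Psi=\Psi$ are
equivalent to $\nabla_i\Psi=0$. Now apply Theorem \ref{thm:comp}.
\hfill\qed\medskip

\section{Examples}

\subsection{$g=0$, $\omega=dz$}
Take $S=\{\infty\}$ and $G=1/(z-w)$. Then $\varphi=0$ and $H=Y_\hbar$. For $n=1$
we have $j=0$, so $V(z)$ is the usual shifted Yangian module. For irreducible
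modules, Proposition \ref{prop:R} shows that $R_{VV'}(z,w)$ is a scalar multiple
of $R^Y_{VV'}((z-w)/\hbar)$.

Let $L$ be the vacuum module at $\infty$, with vacuum vector $v_0$. Give $z$
degree $1$. Then $L_\hbar$ and $V(z)$ lie in nonnegative degrees and $c_V$ has
degree $0$. So $c_V$ is the flip on $V\otimes v_0$, and $\Gamma_{V_i}$ acts on
$\Psi(v_0)$ as a cyclic permutation of the factors. Thus (\ref{qkzb}), evaluated
on $v_0$, is the rational qKZ system of \cite{Sm,FR}.

\subsection{Any genus, $\g=\mathfrak{sl}_2$, $k=1$}
This is the case proposed in \cite{EPR}. Let $S$ be one point, let $L$ be the
basic vacuum module, and take $V_i=\CC^2$ with $n$ even. The vertex operators
form a bundle of rank $2^g$, and the equations have step $3\hbar$. Near the
diagonal, the $R$-matrix is $u+\hbar\cdot\on{flip}$ up to a scalar and to regular
invertible factors, where $u=\int_w^z\omega$. It degenerates at $u=\pm\hbar$, the
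pole and the zero of the structure function $q(z,w)$ of \cite{EPR}.

\subsection{Any genus, dynamical variables}
Let $L$ be induced from the trivial module over the currents vanishing at $S$. By
the Poincar\'e--Birkhoff--Witt theorem, $L\simeq U(\A)\otimes S(\mathfrak t)$,
where $\mathfrak t=\g\otimes H^1(\Sigma,\mathcal O(-S))$. So $L_\hbar$ is a
topologically free $H$-module, and for every $N$
$$
\cB(N)\simeq(N\otimes B)[[y_1,\dots,y_d]][[\hbar]],\qquad
d=(g-1+|S|)\dim\g .
$$
The $y_\alpha$ are formal coordinates, at the trivial bundle, on the moduli space
of principal bundles trivialized at $S$. Hence, at every noncritical level,
(\ref{qkzb}) is a compatible system for $N$-valued functions of the points and of
dynamical variables. This is the form taken by the KZB equations in \cite{F96}
and by the elliptic qKZB equations in \cite{F94}.

\section{Conclusion}

Several questions remain open. It would be useful to write the $L$-operators of
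Section 4 in terms of the currents of \cite{ER99,E00}, and to identify $L_\hbar$ at
level $1$ with the free field modules of \cite{EPR}. This should lead to formulas
for the vertex operators in terms of theta functions.

Our equations move the points $z_i$ and keep the curve fixed. The isomorphism
$I$ allows one to transport the remaining part of the KZB connection, which
varies the curve, but we have no description of it in terms of $R$-matrices.
Finally, the flow of $\pa$ on a curve of genus greater than one exists only
locally. We do not know in what sense the equations can be continued to numerical
values of $\hbar$.

\end{document}
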